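# INFRARED FINITENESS OF THERMAL QED WITH ALL FERMION LOOPS

Claude

*Autonomous unpublished manuscript*

The photon propagator is first examined for a classical current. On a time contour of finite length its only singularity at zero momentum is a time-independent pole, whether the photon is free or dressed by the plasma. In full QED a general probability is then expanded so that this pole forms separate electric and magnetic lines. The electric lines are screened, and the Ward identity of the fermion loops controls the magnetic lines. At fixed ultraviolet cutoff, every probability defined with finite resolution is thereby shown to be infrared finite to all orders, with no Coulomb divergence left over. The proof includes recoil and all closed thermal loops, at any density and even for massless electrons. Without screening, a linear divergence survives at order $\alpha^2$. Its resummation gives a universal correction of order $\alpha^{3/2}$.

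## 1. INTRODUCTION

In a plasma the Bose-Einstein factor makes the soft-photon divergences of QED linear. Weldon [1] showed that they cancel between real and virtual photons when the fermion momenta are held fixed. A logarithmic Coulomb divergence remained in the integration over the thermal fermions. Indumathi [2] carried the cancellation beyond the eikonal approximation, and it was later extended to charged scalars [3]; see [4] for an objection concerning the scattering states. These proofs use unscreened photon lines. A thermal fermion loop does not vanish at zero photon momentum, however, so each loop inserted in such a line can add a factor $1/k^2$.

Blaizot and Iancu [5] summed screened photons to all orders, without recoil or further fermion loops. For the static polarization tensor there is an all-order argument [6]. Real-time correlation functions have been constructed to all orders in scalar and fermionic theories [7], and inclusive rates in gauge theories have been checked at low orders [8]. I know of no all-order proof for real-time QED that controls the fermion loops and the integrations over all thermal particles. This paper gives one for probabilities measured with arbitrarily fine but finite resolution. The results are (19) and (20), and the need for screening is shown by (23).

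## 2. IR BEHAVIOR FOR A CLASSICAL CURRENT

### 2.1 Free Photons

The gauge is Feynman's, and the infrared regulator is a photon mass $\lambda\le T$. Write $k=|\mathbf k|$, $\omega^2=k^2+\lambda^2$ and $\beta=1/T$.

A thermal average of operators at real times $|t_j|\le\tau$ can be computed on a contour $\mathcal C$ [9]. The contour starts at $0$, visits the times in the order in which the operators act, returns to $0$, and descends to $-i\beta$. Its length is at most linear in $\tau$. For two points on $\mathcal C$, let $s$ be the time of the later one along $\mathcal C$ minus that of the earlier one. Then $|{\rm Re}\,s|\le2\tau$ and $-\beta\le{\rm Im}\,s\le0$.

Throughout, $P$ denotes a polynomial in $\tau$ that may change from line to line. It never depends on $\lambda$ or on any momentum.

The propagator is $D_{\mu\nu}=-g_{\mu\nu}\Delta$, with

$$\Delta(s;\omega)=\frac{\cos\omega(s+i\beta/2)}{2\omega\sinh(\beta\omega/2)}.\tag{1}$$

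For $\omega\ge T$ its $j$th derivative with respect to $\omega^2$ is bounded by $P\omega^{-1-j}$. The function $\omega^2\Delta$ is smooth and even in $\omega$, and it equals $T$ at $\omega=0$ for every $s$. Hence, for all $\omega$,

$$\Delta=\frac{T}{\omega^2}+\bar\Delta,\qquad |\bar\Delta|+\Big|\frac{\partial\bar\Delta}{\partial s}\Big|+\Big|\frac{\partial\bar\Delta}{\partial\omega^2}\Big|\le P.\tag{2}$$

The pole is the zero Matsubara mode, and $\bar\Delta$ is the sum of the other modes continued to $\mathcal C$. This is the separation used in dimensional reduction [10]. Nauta and van Weert [11] applied it to a scalar field on a real-time contour.

Let $\phi(k)$ be smooth, with $0\le\phi\le1$, equal to 1 near $k=0$ and to 0 for $k\ge k_0$. The value of $k_0$ is fixed in Sec. 3. Split the propagator as

$$D=D^{\rm hard}+D^{\rm el}+D^{\rm mag},\qquad D^{\rm el}_{00}=-\frac{T\phi}{\omega^2},\qquad D^{\rm mag}_{ij}=\frac{T\phi}{\omega^2}\,\delta_{ij}.\tag{3}$$

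The other components of $D^{\rm el}$ and $D^{\rm mag}$ are zero. By (2), $D^{\rm hard}$ is bounded.

A localized conserved current $J^\mu$ on $\mathcal C$ has a Gaussian generating functional. The magnetic part of its exponent is

$$-\frac12\int\frac{d^3k}{(2\pi)^3}\,\frac{T\phi}{\omega^2}\;\mathbf I(-\mathbf k)\cdot\mathbf I(\mathbf k),\qquad \mathbf I(\mathbf k)=\int_{\mathcal C}dt\,\mathbf J(t,\mathbf k).\tag{4}$$

Conservation around the whole contour gives $\mathbf k\cdot\mathbf I=0$. Differentiating at $\mathbf k=0$ gives $\mathbf I(0)=0$. Each end of the line thus supplies a factor $k$, and the pole cancels. Fermion loops will be shown to behave in the same way.

### 2.2 Dressed Photons

The logarithm left in [1] arises with hard-thermal-loop propagators [12], so these are treated as well. In this subsection $P$ may depend on $\alpha$.

Let $m_D$ be the Debye mass, $M^2=\phi(k)m_D^2$, and $z=\omega_n^2$ with $\omega_n=2\pi nT$. It suffices to consider $M>0$. The Euclidean self-energy is $\Pi_{\mu\nu}=\Pi_T\mathcal P^T_{\mu\nu}+Xu_\mu u_\nu$. Here $\mathcal P^T$ is the spatial transverse projector, $u=(k,-\omega_n\hat{\mathbf k})$, and

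$$\Pi_T=\frac{M^2}{2}\int_0^1dx\,\frac{(1-x^2)\,z}{z+k^2x^2},\qquad X=M^2\int_0^1dx\,\frac{x^2}{z+k^2x^2}.\tag{5}$$

At $n=0$ only $\Pi_{00}=M^2$ is nonzero. The magnetic term in (3) is therefore unchanged. The electric term $T\phi/\omega^2$ becomes $T/(\omega^2+M^2)-T(1-\phi)/\omega^2$, which is bounded.

For $n\ne0$ the dressed propagator $D^*$ obeys

$$D^*_{\mu\nu}-D_{\mu\nu}=\mathcal P^T_{\mu\nu}\Big[F-\frac1{z+\omega^2}\Big]-\frac{u_\mu}{z+\omega^2}\,Y\,\frac{u_\nu}{z+\omega^2},\tag{6}$$

$$\frac1F=z+\omega^2+\Pi_T,\qquad \frac1Y=\frac1X+\frac{z+k^2}{z+\omega^2}.\tag{7}$$

Both right-hand sides in (7) are analytic off the negative $z$ axis and positive for $z>0$. Both map the upper half-plane into itself. The reciprocal of such a function is a Stieltjes function [13]: if it vanishes at infinity, it equals $\int d\sigma(\nu)/(z+\nu^2)$ for a positive measure $\sigma$. The limit $z\to\infty$ shows that the total weights for $F$ and $Y$ are $1$ and $M^2/3$.

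The sum of either function over $n\ne0$, continued to $\mathcal C$, is $\int d\sigma(\nu)\,\bar\Delta(s;\nu)$. By (2) this is bounded by $P$. Each factor $u_\mu/(z+\omega^2)$ becomes $k\bar\Delta$ or a time derivative of $\bar\Delta$, and products become convolutions along $\mathcal C$. Therefore

$$|D^*-D^{\rm mag}-D^{\rm hard}|\le P\,\theta(k_0-k).\tag{8}$$

As $\lambda\to0$ at fixed $k>0$, the functions $F$ and $Y$ converge with unchanged total weights. The measures then converge weakly, so the remainder in (8) converges too.

The resummed expansion also contains the compensating vertex $\Pi$, through $D=D^*+D^*\Pi D^*+\cdots$. By (5) and (2), on $\mathcal C$ this vertex is a delta function with bounded coefficient plus a bounded kernel. It annihilates $D^{\rm mag}$. Every chain containing at least one $\Pi$ therefore obeys the bound in (8) and converges as $\lambda\to0$.

## 3. STATIC & HARD PHOTONS IN THERMAL QED

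Now consider full QED, with chemical potential $\mu$ and with electron mass in any fixed range $0\le m\le m_0$. A uniform background neutralizes the free density $n(\mu)$. All bounds below are uniform in $m$.

As in [1], the probability of a process summed over the states of the plasma is

$$\sum_{F,I}|\langle F|Q|I\rangle|^2\,\frac{e^{-\beta(E_I-\mu N_I)}}{Z}=\langle Q^\dagger Q\rangle .\tag{9}$$

Charged particles are injected or removed by $\psi$ and $\bar\psi$. Photons and other neutral probes act through bilinears $\bar\psi\Gamma\psi$. *Finite resolution* means that $Q$ is a product, possibly time-ordered, of these operators integrated against smooth, rapidly decreasing functions $f_j(t,\mathbf x)$. It is therefore enough to study

$$G(\lambda)=\langle O_1(f_1)\cdots O_r(f_r)\rangle,\qquad O_j\in\{\psi,\ \bar\psi,\ \bar\psi\Gamma\psi\},\tag{10}$$

with any ordering. A bound $P$ at fixed times $t_j$ can always be integrated against the $f_j$.

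Smearing does not by itself remove the divergences of [1]. For the absorption of a virtual photon it only sets the resolution in the photon's four-momentum. The exclusive channels in (9) still contain terms of relative size $\alpha T/\lambda$.

The ultraviolet cutoff $\Lambda$ is of Pauli-Villars type and is held fixed. Each closed-loop integrand $L$ and each photon line is replaced by a finite difference:

$$L(m)\to\sum_{j=0}^8(-1)^j\binom8jL(m+j\Lambda),\qquad \Delta\to\sum_{j=0}^3(-1)^j\binom3j\Delta\big(s;\sqrt{\omega^2+j\Lambda^2}\big).\tag{11}$$

The photon regulator terms are assigned to $D^{\rm hard}$. The estimates of Sec. 2.1 then give

$$|D^{\rm hard}|+|\partial D^{\rm hard}/\partial\lambda^2|\le P\,(T+k)^{-4}.\tag{12}$$

Every photon line is now hard, electric or magnetic. Call a closed loop *empty* if it contains none of the $O_j$. Empty loops with one leg cancel against the background.

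An empty loop with two electric legs is the static self-energy $e^2\chi(k)$. The function $\chi(k)$ is even, and it is smooth by Sec. 4.1. Its value at $k=0$ is $\chi=\partial n/\partial\mu$, and $m_D^2=e^2\chi$. The regulator contributions to $n$ are exponentially small, so $\chi>0$ for large $\Lambda$. Choose $k_0$ so that $\chi(k)\ge\chi/2$ for $k\le k_0$.

Summing the chains of these loops replaces $T\phi/\omega^2$ on each electric line by

$$D_E=\frac{T\phi}{\omega^2+e^2\phi\,\chi(k)},\qquad e^2D_E\le\frac{2T}{\chi},\qquad\int d^3k\;e^2D_E\le{\rm const}\cdot\alpha.\tag{13}$$

Afterwards an empty loop whose legs are all electric has at least three of them. This defines the *screened expansion*. For $\lambda>0$ it is a rearrangement of ordinary perturbation theory. No approximation has been made on any fermion line.

Diagrams that differ only in the order of the vertices around closed loops are added together. Each such sum is represented by a *graph*:

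- Its nodes are the closed loops, the open fermion lines, and one extra node called the root.
- Its edges are the photon lines and $r$ *source lines*. The $j$th source line joins the root to the node containing $O_j$ and carries the spatial Fourier transform of $f_j$.

Momentum is conserved at every node. Vacuum diagrams cancel against $Z$, so every graph is connected.

## 4. CANCELLATION TO ALL ORDERS

### 4.1 Closed Loops

Let $h=\gamma^0(\boldsymbol\gamma\cdot\mathbf p+m)$, so that $h^2=E^2=\mathbf p^2+m^2$. The contour propagator of $\psi$ and $\psi^\dagger$ is $S=g(h)$, where

$$g(x)=\pm\frac{e^{\mp i(x-\mu)s}}{1+e^{\mp\beta(x-\mu)}}.\tag{14}$$

The upper sign applies when $\psi$ is later on $\mathcal C$. Since $-\beta\le{\rm Im}\,s\le0$, the function $g$ and each of its derivatives are bounded by $P$ on the real line.

Write $g(h)=a(E^2)+h\,b(E^2)$, where $a$ and $Eb$ are the even and odd parts of $g(E)$. Both $a$ and $b$ are smooth down to $E=0$. For $E\ge T$ their $j$th derivatives are bounded by $PE^{-j}$ and $PE^{-j-1}$. A momentum derivative therefore causes no growth, and every two mass derivatives gain at least one power of $1/E$. For bounded masses,

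$$|\partial_{\mathbf p}^{\,j}\,\partial_m^{\,l}S|\le P\,(T+|\mathbf p|)^{-l/2}.\tag{15}$$

In particular every open line is bounded by $P$.

Let the propagators of a closed loop carry momenta $\mathbf p+\mathbf K_i$. The eighth difference in (11) is bounded by $\Lambda^8$ times the supremum of the eighth mass derivative. By (15) the regulated integrand, and each of its momentum derivatives, is at most $P\sum_i(T+|\mathbf p+\mathbf K_i|)^{-4}$. Thus *each closed loop is a smooth function of its external momenta, and it and all its derivatives are bounded by $P$.*

A magnetic line does not depend on time, so each of its vertices is integrated freely over $\mathcal C$. The propagator $S$ is $i$ times the inverse of $i\partial_t-h+\mu$ on antiperiodic functions. The resolvent identity therefore reads

$$-i\int_{\mathcal C}dt\,S(t_1,t;\mathbf p+\mathbf k)\,\gamma^0\boldsymbol\gamma\cdot\mathbf k\,S(t,t_2;\mathbf p)=S(t_1,t_2;\mathbf p+\mathbf k)-S(t_1,t_2;\mathbf p).\tag{16}$$

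In the same way, an electric vertex of zero momentum acts as a derivative with respect to $\mu$.

Contract one magnetic vertex of a loop with its momentum and sum over its positions. By (16) the sum telescopes to two integrands that differ by a shift of $\mathbf p$. The regulated integrals converge absolutely, so they cancel. The loop is therefore transverse in each magnetic leg.

Now let a loop $L$ have $\ell$ magnetic legs, with momenta $\mathbf k_1,\dots,\mathbf k_\ell$. Suppose first that it has some other vertex, so that these momenta are independent. Differentiating the transversality relation at $\mathbf k_i=0$ shows that $L$ vanishes there. Hence

$$L=\int_0^1dx_1\cdots dx_\ell\,\Big[\prod_{i=1}^\ell(\mathbf k_i\cdot\nabla_i)L\Big](x_1\mathbf k_1,\dots,x_\ell\mathbf k_\ell),\tag{17}$$

and so

$$|L|\le P\,k_1k_2\cdots k_\ell .\tag{18}$$

Suppose instead that all its vertices are magnetic. Label the legs so that $k_\ell$ is largest, and eliminate $\mathbf k_\ell$ by momentum conservation. Then (17) holds with $\ell-1$ derivatives.

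Conjugation by $\gamma^0$ shows that $L$ changes by $(-1)^\ell$ when all momenta are reversed. Its derivatives of order $\ell-1$ are thus odd and vanish at the origin. In (17) they are consequently bounded by $Pk_\ell$, and (18) holds again. For $\ell=1$ the same symmetry gives $L=0$.

### 4.2 An Arbitrary Graph

Assign the factors $k_i$ in (18) to the magnetic lines. What remains of every node is then bounded by $P$. A magnetic line with $c=0,1,2$ ends on closed loops has weight at most $e^2T\phi\,k^{c-2}$. This is always integrable, and it is bounded if $c=2$.

Call source lines, hard lines and magnetic lines with $c=2$ *regular*. Their weights are both bounded and integrable. Call the other magnetic lines *singular*.

Build a spanning tree by going through the edges and keeping each one that does not close a cycle. Take the source lines first, then the other regular lines, then the electric lines, and the singular lines last. The momenta of the edges outside the tree are the integration variables. Bound every regular or electric line in the tree by its supremum.

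Only the singular lines in the tree need further attention. Every open fermion line is joined to the root by a source line. Before the singular lines are used, therefore, any component not containing the root is a cluster of empty loops. Such a cluster is attached to open lines by $q\ge1$ magnetic lines with $c=1$, and exactly one of these enters the tree.

If $q=1$, that line has zero momentum. The graph then vanishes for every $\lambda>0$ by (18).

If $q\ge2$, the tree line has momentum $-\mathbf k-\mathbf K$. Here $\mathbf k$ is the momentum of a second attaching line and $\mathbf K$ is the sum over the rest. The Schwarz inequality gives

$$\int d^3k\,\frac{\phi(k)}{k}\,\frac{\phi(|\mathbf k+\mathbf K|)}{|\mathbf k+\mathbf K|}\le\int d^3k\,\frac{\phi^2}{k^2}<\infty .$$

Different clusters involve different variables. All remaining integrations factor into integrals of single weights. The integrand thus has an integrable majorant independent of $\lambda$ and $m$.

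A magnetic line whose momentum vanishes identically is a bridge, that is, an edge whose removal disconnects the graph. Its far end lies on an empty loop, so the graph vanishes by (18). In all other graphs the integrand converges almost everywhere as $\lambda\to0$, and it is continuous in $m$. By dominated convergence every graph has a finite limit.

It remains to show that the expansion is ordered by powers of $\alpha$. Let the graph have $I$ photon lines, of which $I_e$ are electric lines in the tree. By (13) each of these contributes a bounded factor, and every other photon line contributes a factor $\alpha$. The graph is therefore $O(\alpha^N)$ with $N=I-I_e$. The number $I_e$ is the drop in the number of components when the electric lines are added to the regular ones, so it does not depend on the choice of tree.

Merge the root with all nodes that contain an $O_j$. The $I_e$ lines still form a forest. A node of degree 1 or 2 in this forest is either the root or an endpoint of one of the other $N$ photon lines, because an empty loop with only electric legs has at least three. There are thus at most $2N+1$ such nodes. A nonempty forest with $v$ nodes of degree 1 or 2 has at most $2v-3$ edges. Hence $I_e\le4N$ and $I\le5N$, and only finitely many graphs have a given $N$.

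Let $G_N(\lambda)$ be their sum. The result, for every correlation function (10) and every $N$, is

$$|G_N(\lambda)|\le c_N\,\alpha^N,\qquad G_N(0)\equiv\lim_{\lambda\to0}G_N(\lambda)\ \text{ exists.}\tag{19}$$

The constant $c_N$ is independent of $\alpha$, $\lambda$ and $m$. The limit $m\to0$ also exists and commutes with $\lambda\to0$, so there are no mass singularities.

If all the $O_j$ are bilinears, and so gauge invariant, the approach to the limit is fast. At fixed $\alpha$,

$$G_N(\lambda)-G_N(0)=O(\lambda^2).\tag{20}$$

To prove this, note that there are then no singular lines, and remove $\lambda$ from one line at a time. By (12) and (13), the change in a hard or electric line is $O(\lambda^2)$ both in supremum and in integral. The change in a magnetic weight is at most $e^2T\phi\,\lambda^2/k^2$, whose integral is $O(\lambda^2)$. Since that line is not a bridge, a spanning tree can be chosen that avoids it.

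The finiteness proof also applies when the photon lines carry hard thermal loops in place of (13). By Sec. 2.2, every such line or chain consists of $D^{\rm mag}$ and regular lines only. Every graph of that expansion therefore has a finite limit as $\lambda\to0$.

### 4.3 The Leading Screening Correction

Take $\mu=0$ and let all the $O_j$ be bilinears. By Furry's theorem, empty loops with an odd number of legs vanish. So does every graph in which a photon line is a bridge.

It follows that a graph with $N=1$ has $I_e=0$. If the one additional line is hard or magnetic, every electric line is a bridge. If it is electric, the merged graph without bridges is a single cycle through the root. An empty loop on that cycle would have two electric legs, which is excluded.

Thus $G_1$ differs from the ordinary first-order term $G_1^{\rm bare}$ only through (13):

$$G_1-G_1^{\rm bare}=\frac{e^2T}{2}\int\frac{d^3k}{(2\pi)^3}\;w(\mathbf k)\,\frac{e^2\phi^2\chi(k)}{\omega^2\,[\omega^2+e^2\phi\,\chi(k)]}.\tag{21}$$

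Here $w(\mathbf k)$ is the second-order response of the free correlation function $G_0$ to a static potential $eA_0$ with momenta $\pm\mathbf k$. By Sec. 4.1 it is smooth and even, and $w(0)=\partial^2G_0/\partial\mu^2$.

The functions $w$, $\phi$ and $\chi$ differ from their values at the origin by $O(k^2)$. Replacing them by those values for $k\le k_0$, and then extending the integral to all $k$, changes (21) by $O(\alpha^2)$ uniformly in $\lambda$. The remaining integral is elementary. Together with (19) it gives

$$G=G_0+G_1^{\rm bare}+\frac{\alpha T}{2}\Big(\sqrt{\lambda^2+m_D^2}-\lambda\Big)\frac{\partial^2G_0}{\partial\mu^2}+O(\alpha^2),\tag{22}$$

for any truncation of the series at $N\ge1$.

Compare this with the unscreened expansion at order $\alpha^2$. If a two-photon graph has no empty loop, its photon momenta are independent and it is finite. Otherwise it has one empty loop with two legs of equal momentum. A double pole needs both legs to be static, and (18) makes it integrable if either is magnetic. Only the term of order $e^4$ in (21) diverges:

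$$G^{\rm bare}\Big|_{\alpha^2}=\frac{\alpha T\,m_D^2}{4\lambda}\,\frac{\partial^2G_0}{\partial\mu^2}+\text{finite}.\tag{23}$$

Every real and virtual process is already included in (23). The cancellation of [1,2] therefore does not extend to inclusive rates with unscreened lines.

At $\lambda=0$, (22) gives the universal correction $\frac12\alpha Tm_D\,\partial^2G_0/\partial\mu^2$, of order $\alpha^{3/2}$. It is the real-time counterpart of the Debye-Hückel term. As a check, apply it to the massless susceptibility $\chi=T^2/3+\mu^2/\pi^2$. The resulting shift of $e^2\chi$ is $e^5T^2/(4\sqrt3\,\pi^3)$, in agreement with Eq. (3.19) of [6].

For a real-time example, consider the emission of a virtual photon at rest with energy $2E>2m$. The lowest-order rate $R_0$ is proportional to $n_F(E-\mu)\,n_F(E+\mu)$. The complete term of relative order $\alpha^{3/2}$ in this rate is then

$$\frac{\delta R}{R_0}=-\alpha\,\frac{m_D}{T}\;n_F(E)\,[1-n_F(E)].\tag{24}$$

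## 5. CONCLUSIONS

Every probability (9) with finite resolution is infrared finite to all orders, for three reasons: (a) on a finite contour the only photon singularity is the static pole; (b) its electric part is screened; and (c) every closed loop vanishes with the momentum of each magnetic leg. The argument covers any set of incoming and outgoing particles, any chemical potential, and the massless limit. Screening is necessary by (23), and no other resummation is needed for finiteness.

The integrations over all thermal fermions are included in (19). In particular, the probability for $e^-+{\rm plasma}\to{\rm anything}$ with a wave packet of any finite duration has no Coulomb divergence at any order. This holds with the screened lines (13) and with hard-thermal-loop photon lines.

The result has three limits. First, the ultraviolet cutoff is fixed, as in [1], and its removal is not shown to commute with $\lambda\to0$. Second, the statements are order by order. Third, the bounds grow polynomially with $\tau$, so they do not give rates at infinitely sharp momenta or replace the line shape of [1]. For electron damping no constant rate is expected in that limit: in the approximation of [5] the amplitude decays as $\exp(-\alpha T\tau\ln\omega_p\tau)$, with $\omega_p$ the plasma frequency. The logarithm left in [1] appears there as a dependence on the duration of the measurement.
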